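\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bx}{\mathbf x}
\newcommand{\bc}{\mathbf c}
\newcommand{\bw}{\mathbf w}
\newcommand{\bn}{\mathbf n}
\newcommand{\by}{\mathbf y}
\newcommand{\btau}{\boldsymbol\tau}
\newcommand{\bOm}{\boldsymbol\Omega}

\begin{document}

\title{Coherent information of a two-level atom in an arbitrary driving field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coherent information and the quantum capacity of a two-level atom with fixed Markovian relaxation are optimized over all time-dependent driving fields. Every driven evolution is shown to be a mixture of rotated copies of one channel with at most two Kraus operators, which is determined by the relaxation and the elapsed time. This gives the exact maximal lifetime of the quantum capacity for an atom in a vacuum, thermal, or squeezed field, and for any combination of spontaneous decay and dephasing. For arbitrary relaxation the maximal lifetime is found within a factor $1.39$, and both bounds are attained. We also determine all relaxation processes for which every driven channel is a mixture of rotated copies of the undriven one. They include all unital relaxation and radiative decay at any temperature. For these processes no field increases the coherent information, even with inputs entangled over arbitrarily many atoms.
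\end{abstract}

\maketitle

\section{Introduction}

An atom used as a memory is a noisy channel from its initial state to its state at a later time. The quantum information that survives is governed by the coherent information \cite{SN,Lloyd}
\begin{equation}
I_c(\hat\rho,{\cal S})=S_{\rm out}-S_e ,
\end{equation}
the output entropy of the channel ${\cal S}$ minus its entropy exchange. The number of qubits that can be stored reliably per atom is the quantum capacity \cite{Lloyd,Devetak}
\begin{equation}
Q({\cal S})=\lim_{n\to\infty}\frac1n\max_{\hat\rho}I_c(\hat\rho,{\cal S}^{\otimes n}).
\end{equation}

Grishanin and Zadkov \cite{GZ} calculated $I_c$ for several atomic systems and asked whether a laser field can slow its decay in a two-level atom (TLA). They concluded that it cannot, as long as the field leaves the relaxation parameters unchanged. Their evidence was a calculation for pure dephasing, a constant resonant field, and one atom in the maximally mixed state.

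Much has since been learned about fixed channels. The capacity is known for dephasing \cite{DS}, for spontaneous decay \cite{GF}, and for all qubit channels with two Kraus operators \cite{WP}. A region of positive capacity is known for decay combined with dephasing \cite{Siddhu}. Following progress on bosonic channels \cite{Mele}, Ahmed \emph{et al.}\ \cite{Ahmed} recently found the exact capacity thresholds for thermal decay and for independent bit and phase flips. Their work shows that $Q$ can stay positive long after the one-atom coherent information has vanished, so a one-atom calculation does not settle the question of Ref.~\cite{GZ}.

Less is known about control. Gatto, De Pasquale, and Giovannetti \cite{Gatto} found in examples that a constant drive does not prolong entanglement. Other work treats operations inserted between noisy steps \cite{LG}, the geometry of controlled unital channels \cite{OMeara}, and collective control of many systems, which permits error correction \cite{MRW}. The difficulty in optimizing $Q$ is that a drive leads out of the solved families. For example, it can turn spontaneous decay into depolarization, whose capacity threshold is unknown.

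Here we carry out the optimization over all drives without computing the capacities of the driven channels. We show that these channels are mixtures of rotated copies of a simple channel that does not depend on the field.

Section~\ref{sec:def} introduces the model and develops the technique. Section~\ref{sec:gen} bounds the capacity and its lifetime for arbitrary relaxation (Results 1 and 2). Section~\ref{sec:free} finds all relaxation processes for which free evolution can replace every drive (Result 3). Section~\ref{sec:sys} gives exact optima for particular systems, and Sec.~\ref{sec:con} summarizes.

\section{Definitions and calculation technique}
\label{sec:def}

\subsection{Notation and model}

We write a Hermitian operator as $\hat\rho=(x_0+\bx\cdot\hat{\boldsymbol\sigma})/2$. A qubit channel acts on $x=(x_0,\bx)$ by the matrix
\begin{equation}
T=\begin{pmatrix}1&0\\ \bc&M\end{pmatrix},
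\end{equation}
and we identify the channel with $T$. A \emph{rotated copy} of a channel is obtained by applying one unitary before it and another after it. This changes $(M,\bc)$ to $(RMR',R\bc)$ with $R,R'\in SO(3)$. A \emph{mixture} is a convex combination.

A Lindblad equation for a driven TLA has the form
\begin{equation}
\label{bloch}
\dot\bx=-G\bx+\btau+\bOm(t)\times\bx .
\end{equation}
The relaxation is described by the vector $\btau$ and the symmetric matrix $G\ne0$, with eigenvalues $0\le g_1\le g_2\le g_3$. As in Ref.~\cite{GZ}, these do not depend on the field. The drive $\bOm(t)$ includes the detuning and may be any integrable function. \emph{Free evolution} means $\bOm=0$.

Every driven channel has $\det M=e^{-t\Tr G}>0$. It is a limit of channels with piecewise constant drives, so it suffices to prove our upper bounds for such drives. The bounds then cover instantaneous pulses as well.

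We define the \emph{maximal lifetime}
\begin{equation}
t_Q=\sup\{t:\ Q>0\text{ at time $t$ for some drive}\}.
\end{equation}

\subsection{Known facts about the capacity}

For $0\le b\le a\le1$, let ${\cal R}_{a,b}$ be the channel with
\begin{equation}
M=\diag(a,b,ab),\qquad \bc=(0,0,r),\qquad r=\sqrt{(1-a^2)(1-b^2)} .
\end{equation}
Thus ${\cal R}_{1,b}$ is dephasing and ${\cal R}_{a,a}$ is spontaneous decay. We use four known facts.

(i) The qubit channels with at most two Kraus operators are the rotated copies of the ${\cal R}_{a,b}$. Every qubit channel is a mixture of such channels \cite{RSW}.

(ii) If $a^2+b^2\le1$, then ${\cal R}_{a,b}$ is antidegradable, meaning that its environment can reproduce its output, and its capacity $Q_{a,b}$ is zero. Otherwise \cite{WP}
\begin{equation}
\label{Qab}
Q_{a,b}=\max_{|z|\le1}\,[H(abz+r)-H(ab+rz)],
\end{equation}
where $H(x)$ is the binary entropy of $(1+x)/2$. A mixture of antidegradable channels is antidegradable \cite{CRS}.

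(iii) The coherent information is convex in the channel \cite{BNS}. If ${\cal S}$ is a mixture of rotated copies of ${\cal S}_0$, then ${\cal S}^{\otimes n}$ is a mixture of channels unitarily equivalent to ${\cal S}_0^{\otimes n}$. Hence, for every $n$,
\begin{equation}
\label{mix}
\max_{\hat\rho}I_c(\hat\rho,{\cal S}^{\otimes n})\le
\max_{\hat\rho}I_c(\hat\rho,{\cal S}_0^{\otimes n}),
\qquad Q({\cal S})\le Q({\cal S}_0).
\end{equation}

(iv) If $M$ is invertible and the two largest eigenvalues of $MM^{\sf T}-\bc\bc^{\sf T}$ have a sum greater than one, then $Q>0$. This is the criterion of Ahmed \emph{et al.}\ (Theorem 3 and Sec.~VI of Ref.~\cite{Ahmed}).

\subsection{Lorentz spectrum of a channel}

In the rest of this section all channels have $\det M>0$. Introduce the Minkowski form
\[
q(x)=x^{\sf T}\eta x=|\bx|^2-x_0^2=-4\det\hat\rho,\qquad \eta=\diag(-1,1,1,1).
\]
The eigenvalues of $\eta T^{\sf T}\eta T$ are the squares of the Lorentz singular values \cite{VDD,AK}. We order these as $\ell_0\ge\ell_1\ge\ell_2\ge\ell_3>0$ and call $\ell(T)=(\ell_0,\ell_1,\ell_2,\ell_3)$ the \emph{Lorentz spectrum}. It is continuous in $T$, and its product is $\det M$. The following two normal forms show that it is real.

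\emph{Channels with no pure output.} By the quantum Sinkhorn theorem (Proposition 2.32 of Ref.~\cite{AS}; see also \cite{Filippov}), such a channel can be made unital and trace preserving by invertible filters $\hat\rho\mapsto\hat A\hat\rho\hat A^\dagger$ at its input and output. Filters with $\det\hat A=1$ give exactly the proper orthochronous Lorentz transformations. Diagonalizing the unital channel by rotations, we obtain
\begin{equation}
\label{normal}
T=\Lambda D\Lambda',\qquad D=\diag(\ell_0,\ell_1,\ell_2,\ell_3),
\end{equation}
with two such transformations $\Lambda,\Lambda'$. Here $\ell_0>\ell_1$, since the unital channel has no pure output either.

The matrix $D$ is a Pauli map whose smallest weight is $(\ell_0-\ell_1-\ell_2+\ell_3)/4$. A map of the form (\ref{normal}) is therefore completely positive if and only if
\begin{equation}
\label{cp}
\ell_0+\ell_3\ge\ell_1+\ell_2 .
\end{equation}

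\emph{Channels with a pure output.} After rotations, $\ket0$ is mapped to $\ket0$. We can choose the Kraus operators so that all but one annihilate $\ket0$. Trace preservation and a choice of phase then give
\begin{equation}
\label{pure}
{\cal S}\hat\rho=\hat K\hat\rho\hat K+\rho_{11}\hat\omega,\qquad
\hat K=\diag(1,f),\quad f>0,\quad \hat\omega\ge0,\quad \Tr\hat\omega=1-f^2 .
\end{equation}
Put $u=f^2+\omega_{11}$. Then
\[
\det({\cal S}\hat\rho)-v\det\hat\rho=(u-v)x_0\rho_{11}+(v-f^2)|\rho_{01}|^2+\cdots,
\]
where the omitted terms contain $\rho_{11}$ and do not contain $x_0$. The determinant of this quadratic form is proportional to $(u-v)^2(f^2-v)^2$. Hence $\ell=(\sqrt u,\sqrt u,f,f)$.

Channels with no pure output are dense, because one can always admix a little depolarization. Non-strict inequalities proved for their spectra therefore hold in general.

\subsection{Composition of channels}

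For two ordered positive quadruples we write $\ell\prec m$ if
\begin{equation}
\label{order}
\ell_1\le m_1,\quad \ell_1\ell_2\le m_1m_2,\quad
\ell_1\ell_2\ell_3\le m_1m_2m_3,\quad
\prod_{j=0}^3\ell_j=\prod_{j=0}^3m_j .
\end{equation}
Given the last equality, the third inequality is equivalent to $\ell_0\ge m_0$.

Let $T=T''T'$, where neither factor has a pure output, and denote the three spectra by $\ell,\ell'',\ell'$. In the coordinates of the normal form (\ref{normal}),
\[
q(Tx)-vq(x)=\sum_{j=1}^3(\ell_j^2-v)x_j^2-(\ell_0^2-v)x_0^2 .
\]
It follows that (compare Ref.~\cite{Hildebrand})
\begin{equation}
\label{interval}
q(Tx)\le vq(x)\ \text{ for all }x
\quad\Longleftrightarrow\quad \ell_1^2\le v\le\ell_0^2 .
\end{equation}
Applying this to the two factors in turn shows that both $(\ell_1''\ell_1')^2$ and $(\ell_0''\ell_0')^2$ lie in $[\ell_1^2,\ell_0^2]$. This gives the first and third inequalities of (\ref{order}) with $m_j=\ell''_j\ell'_j$.

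For the second inequality, call a two-dimensional subspace spacelike if $q$ is positive definite on it, and measure lengths and areas there with $q$. Suppose that $T$ maps one spacelike plane onto another. By (\ref{interval}), the larger of its two stretching factors is at most $\ell_1$. The plane contains a nonzero vector with normal coordinate $x_1=0$, and for this vector $q(Tx)\le\ell_2^2q(x)$. So the smaller factor is at most $\ell_2$, and the area factor is at most $\ell_1\ell_2$. The same bound holds for $T'$ and $T''$.

The area factor of $T$ equals $\ell_1\ell_2$ on the plane $E$ spanned by its normal axes 1 and 2. The intermediate plane $T'E$ is spacelike, because $q(T'x)\ge q(Tx)/(\ell_1'')^2>0$ for nonzero $x\in E$. Area factors multiply, so $\ell_1\ell_2\le\ell_1''\ell_2''\ell_1'\ell_2'$.

Determinants also multiply. By continuity we obtain, for all channels,
\begin{equation}
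\label{horn}
\ell(T''T')\prec\ell(T'')\,\ell(T'),
\end{equation}
with the product taken entry by entry. This is a Lorentzian counterpart of Horn's inequalities for singular values \cite{Horn}. Related convexity theorems are known in Lie theory \cite{Neeb}.

\subsection{Splitting a channel into a mixture}
\label{sec:split}

We now convert the order (\ref{order}) into a statement about mixtures. We use shears of rank one, a device familiar from problems with prescribed singular values in the calculus of variations \cite{DM}. Here the shears must also preserve the trace and complete positivity.

Fix an ordered positive quadruple $m$ with
\begin{equation}
\label{div}
m_0m_3\ge m_1m_2 ,
\end{equation}
and let ${\cal K}$ be the set of channels with $\ell\prec m$. This set is compact, so each of its elements is a mixture of extreme points of its convex hull, and these lie in ${\cal K}$. We show that a channel $T\in{\cal K}$ with $\ell\ne m$ is not such a point.

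First, $T$ has no pure output. Otherwise $m_0\le\ell_0=\ell_1\le m_1$, so these four numbers are equal. Then (\ref{div}) gives $m_2=m_3$, and equality of the products gives $\ell=m$. Thus $T$ has the form (\ref{normal}).

For this argument, give the time axis the label 4, so that $\ell_4=\ell_0$ and $m_4=m_0$. Put
\[
\Delta_j=\sum_{i=1}^j\ln(\ell_i/m_i)\le0,\qquad \Delta_0=\Delta_4=0 .
\]
Choose $k\in\{1,2,3\}$ with $\Delta_k<0$, and let $\beta$ be the top row of $\Lambda$. In the coordinate plane of axes $k$ and $k+1$, choose a nonzero column $\xi$ with $\beta\xi=0$ and a nonzero row $\zeta$ with $\zeta\xi=0$. Set
\begin{equation}
\label{shear}
T_s=\Lambda(1+s\,\xi\zeta)D\Lambda' .
\end{equation}
The matrices $T_s$ form a straight line through $T$. All have the same top row as $T$, so they preserve the trace, and all have the same determinant.

The shear changes only one $2\times2$ block of $D$. For $k=1,2$ this block is diagonalized by two rotations. For $k=3$ and small $s$ it is diagonalized by two boosts. Indeed, boosts with small rapidities $\theta,\theta'$ produce the off-diagonal entries $\theta\ell_3+\theta'\ell_0$ and $\theta\ell_0+\theta'\ell_3$ to first order. Since $\ell_0>\ell_3$, the inverse function theorem applies. In each case $T_s$ has the form (\ref{normal}), with $\ell_k$ and $\ell_{k+1}$ replaced by nearby numbers having the same product.

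For small $s$ the new spectrum still satisfies (\ref{order}). The time entry remains the largest, and strict inequalities persist. It remains to consider $j\ne k$ with $\Delta_j=0$.
\begin{itemize}
\item If $j=3$, or if $j\le2$ and $\ell_j>\ell_{j+1}$, the $j$ largest spatial entries stay on the first $j$ axes. They include both changed entries or neither, so their product is unchanged.
\item If $j\le2$ and $\ell_j=\ell_{j+1}$, then $\Delta_{j\pm1}\le0$ gives $\ell_j\ge m_j\ge m_{j+1}\ge\ell_{j+1}$, and hence $\Delta_{j\pm1}=0$. For $j=2$ this contradicts $\Delta_k<0$. For $j=1$ it forces $k=3$, and $\ell_2>\ell_3$ by the case just excluded. The two largest spatial entries are then untouched.
\end{itemize}

Finally, $\ell\prec m$ and (\ref{div}) imply $\ell_0\ell_3\ge m_0m_3\ge m_1m_2\ge\ell_1\ell_2$. Therefore
\[
\ell_0(\ell_0+\ell_3-\ell_1-\ell_2)\ge(\ell_0-\ell_1)(\ell_0-\ell_2)\ge0 .
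\]
Applied to the spectrum of $T_s$, this verifies (\ref{cp}). So $T$ is the midpoint of two distinct channels $T_{\pm s}\in{\cal K}$. We have proved the \emph{splitting rule}: if $\ell(T)\prec m$ and (\ref{div}) holds, then $T$ is a mixture of channels with Lorentz spectrum $m$.

Now take $m=(a,a,b,b)$. A channel with this spectrum has $\ell_0=\ell_1$, so up to rotations it has the form (\ref{pure}). The operator $\hat\omega$ is a mixture of two operators of rank at most one with the same diagonal. Substituting them in (\ref{pure}) gives channels with the same spectrum and at most two Kraus operators. Direct calculation gives $\ell({\cal R}_{a,b})=(a,a,b,b)$, so fact (i) identifies these channels. Consequently,
\begin{equation}
\label{ranktwo}
\ell(T)\prec(a,a,b,b)\quad\Longrightarrow\quad
T\text{ is a mixture of rotated copies of }{\cal R}_{a,b}.
\end{equation}

We also need a \emph{Euclidean splitting rule}. Let $M$ be a $3\times3$ matrix with $\det M>0$ and singular values $s_1\ge s_2\ge s_3$. Suppose that, for some $m_1\ge m_2\ge m_3>0$,
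\begin{equation}
\label{euclid}
s_1\le m_1,\qquad s_1s_2\le m_1m_2,\qquad s_1s_2s_3=m_1m_2m_3 .
\end{equation}
Then, for any vector $\bw$, the matrix $M$ is a mixture of matrices $M_j=R_j\diag(m_1,m_2,m_3)R_j'$ with $R_j,R_j'\in SO(3)$ and $M_j^{\sf T}\bw=M^{\sf T}\bw$. To see this, apply the preceding argument to the compact set of matrices with positive determinant that satisfy (\ref{euclid}) and have the given $M^{\sf T}\bw$. Now $\Lambda,\Lambda'$ are rotations, $\beta=\bw^{\sf T}\Lambda$, and $k\in\{1,2\}$. No boosts or positivity checks are needed.

\section{TLA with arbitrary relaxation in an arbitrary field}
\label{sec:gen}

\subsection{A bound independent of the field}

Let $L$ be the $4\times4$ generator of Eq.~(\ref{bloch}) for a constant drive, and let $T=e^{\epsilon L}$. Then $\eta T^{\sf T}\eta T=1-2\epsilon W+O(\epsilon^2)$, where
\begin{equation}
\label{W}
W=-\tfrac12(L+\eta L^{\sf T}\eta)=
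\begin{pmatrix}0&\btau^{\sf T}/2\\-\btau/2&G\end{pmatrix}.
\end{equation}
The drive has dropped out. By continuity of eigenvalues, $W$ has real eigenvalues $\kappa_0\le\kappa_1\le\kappa_2\le\kappa_3$, and $\ell_j(e^{\epsilon L})=1-\epsilon\kappa_j+o(\epsilon)$.

Divide a piecewise constant drive into short steps, apply (\ref{horn}), and let the step length tend to zero. For every drive this gives
\begin{equation}
\label{flow}
\ell(T(t))\prec(e^{-\kappa_0t},e^{-\kappa_1t},e^{-\kappa_2t},e^{-\kappa_3t}).
\end{equation}

The $\kappa_j$ sum to $\Tr G$, and (\ref{cp}) gives $\kappa_0+\kappa_3\le\kappa_1+\kappa_2$. Also $\kappa_0\ge0$, because (\ref{interval}) at $x=(1,\mathbf0)$ gives $\ell_0\le1$. Define
\begin{equation}
\label{munu}
\mu=\min\{\kappa_1,\tfrac14\Tr G\},\qquad \nu=\tfrac12\Tr G-\mu .
\end{equation}
Then $\kappa_0\le\mu\le\kappa_1$, $\mu\le\nu$, and $\mu+\nu\le\kappa_1+\kappa_2$. Thus the right side of (\ref{flow}) is $\prec(a,a,b,b)$ with $a=e^{-\mu t}$ and $b=e^{-\nu t}$, and (\ref{ranktwo}) applies.

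We can also allow arbitrary qubit channels to be applied to the atom at finitely many intermediate times. By (\ref{horn}) and (\ref{ranktwo}), a product of rotated copies of ${\cal R}_{a,b}$ and ${\cal R}_{a',b'}$ is a mixture of rotated copies of ${\cal R}_{aa',bb'}$. The case $bb'=0$ follows by continuity. Decomposing each inserted channel by fact (i), we see that the whole evolution is a mixture of rotated copies of channels ${\cal R}_{a,b}$ with
\begin{equation}
\label{insert}
a\le e^{-\mu t},\qquad b\le e^{-\nu t}.
\end{equation}
Facts (ii) and (iii) now give the following.

\medskip\noindent\textbf{Result 1.} \emph{For any relaxation and any drive, the channel at time $t$ is a mixture of rotated copies of ${\cal R}_{a,b}$ with $a=e^{-\mu t}$ and $b=e^{-\nu t}$. Hence $Q\le Q_{a,b}$. If}
\begin{equation}
\label{zero}
e^{-2\mu t}+e^{-2\nu t}\le1,
\end{equation}
\emph{the channel is antidegradable and $Q=0$, even when arbitrary qubit channels are inserted during the evolution.}

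\subsection{Lifetime in terms of the relaxation rates}

We first show that $\kappa_1\ge g_1/2$. This is trivial if $g_1=0$. Otherwise, for $0\le\kappa<g_1/2$ and in the eigenbasis of $G$,
\[
\det(W-\kappa)=\det(G-\kappa)\Big[\sum_{j=1}^3\frac{\tau_j^2}{4(g_j-\kappa)}-\kappa\Big].
\]
If $\btau=0$, the only root in this interval is the simple root $\kappa=0$. If $\btau\ne0$, the roots solve $\sum_j\tau_j^2/[4\kappa(g_j-\kappa)]=1$, whose left side has a strictly negative derivative on $(0,g_1/2)$. In both cases the interval contains at most one eigenvalue of $W$, counted with multiplicity. This proves the claim.

It follows that $\mu\ge g_1/2$. At fixed $\mu+\nu$, the left side of (\ref{zero}) decreases as $\mu$ increases towards $\nu$. Therefore no drive gives $Q>0$ once
\begin{equation}
\label{rates}
e^{-g_1t}+e^{-(g_2+g_3)t}\le1 .
\end{equation}

For a lower bound, define $t_0$ by
\begin{equation}
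\label{t0}
e^{-2g_1t_0}+e^{-2g_2t_0}=1,
\end{equation}
with $t_0=\infty$ if $g_1=0$. Use $\pi$ pulses about the principal axes of $G$ to cycle through the four frames related by these rotations, spending equal times in each. The matrix $G$ is the same in all four frames, and the four vectors $\btau$ sum to zero. For fast cycling the channel therefore tends to $M=e^{-Gt}$, $\bc=0$. For $t<t_0$ the strict inequality in fact (iv) holds in this limit, and so it holds for a sufficiently fast finite drive. Thus $t_Q\ge t_0$.

To compare the two bounds, let $\phi=(1+\sqrt5)/2$ and $\alpha=2\log_2\phi=1.388\ldots$, and put $y=e^{-2g_2t_0}\le1/2$. At $t=\alpha t_0$ the left side of (\ref{rates}) is at most
\[
F(y)=(1-y)^{\alpha/2}+y^\alpha .
\]
We have $F(0)=1$ and $F(1/2)=\phi^{-1}+\phi^{-2}=1$. On $(0,1/2]$,
\[
F''(y)\ge\frac{4\alpha(\alpha-1)}{\phi^2}-\frac{\alpha(2-\alpha)}{\phi}>0,
\]
because $4(\alpha-1)>1>\phi(2-\alpha)$. By convexity $F(y)\le1$, so (\ref{rates}) holds.

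\medskip\noindent\textbf{Result 2.} \emph{For every Markovian relaxation of a TLA,}
\begin{equation}
\label{golden}
t_0\le t_Q\le\Big(2\log_2\frac{1+\sqrt5}{2}\Big)\,t_0 .
\end{equation}

Neither constant can be improved. Sections~\ref{sec:rad} and \ref{sec:T12} give systems that attain the two bounds.

\section{TLA for which free evolution replaces every drive}
\label{sec:free}

Call free evolution \emph{universal} at time $t$ if every driven channel at that time is a mixture of rotated copies of the free channel. A drive can then be imitated by a correlated pair of random pulses, one at the beginning and one at the end. We show that this happens exactly when
\begin{equation}
\label{class}
\btau=0,\qquad\text{or}\qquad
G\btau=\gamma\btau\ \text{ and }\ \{g_1,g_2,g_3\}\subset\{\gamma/2,\gamma\}
\ \text{ for some }\gamma>0 .
\end{equation}

\subsection{Sufficiency}

Over a short step $\epsilon$, the singular values of $M$ are $1-\epsilon g_j+o(\epsilon)$ for any drive. Horn's inequalities \cite{Horn} then show that every driven $M$ satisfies (\ref{euclid}) with $m_j=e^{-g_jt}$. If $\btau=0$, then $\bc=0$, and the Euclidean splitting rule proves universality.

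In the other case of (\ref{class}), write
\[
G=\tfrac\gamma2(1+\Pi),\qquad \btau=\gamma z\bn,\qquad u=e^{-\gamma t},
\]
where $z>0$, $\Pi$ is an orthogonal projector, and $\bn$ is a unit vector in its range. The free channel has $e^{-2Gt}=u[1-(1-u)\Pi]$ and shift $z(1-u)\bn$.

We first bound the shift of a driven channel. Given $\bw$, let $\by(s)$ solve the adjoint equation $\dot\by=G\by+\bOm\times\by$ with $\by(t)=\bw$. Then $d(\by\cdot\bx)/ds=\btau\cdot\by$, so
\[
\by(0)=M^{\sf T}\bw,\qquad \bw\cdot\bc=\gamma z\int_0^t\bn\cdot\by\,ds .
\]
Moreover, $d|\by|^2/ds=\gamma|\by|^2+\gamma|\Pi\by|^2\ge\gamma|\by|^2+\gamma(\bn\cdot\by)^2$. Integration gives
\[
\gamma\int_0^te^{\gamma(t-s)}(\bn\cdot\by)^2ds\le|\bw|^2-|M^{\sf T}\bw|^2/u .
\]
The Cauchy--Schwarz inequality now yields
\begin{equation}
\label{shift}
(\bw\cdot\bc)^2\le z^2(1-u)\big(|\bw|^2-|M^{\sf T}\bw|^2/u\big).
\end{equation}

Consider any linear functional $\Tr(B^{\sf T}M)+\bw\cdot\bc$. By the Euclidean splitting rule, $M=\sum_jp_jM_j$ with $M_j=R_je^{-Gt}R_j'$ and $M_j^{\sf T}\bw=M^{\sf T}\bw$. Inserting $|M^{\sf T}\bw|=|e^{-Gt}R_j^{\sf T}\bw|$ into (\ref{shift}) gives, for every $j$,
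\[
\bw\cdot\bc\le z(1-u)\,|\Pi R_j^{\sf T}\bw| .
\]
Choose $O_j\in SO(3)$ that commutes with $\Pi$ and turns $\bn$ into the direction of $\Pi R_j^{\sf T}\bw$, taking $O_j=1$ if this vector vanishes. Rotate the free channel by $O_j^{\sf T}R_j'$ at the input and by $R_jO_j$ at the output. The result has matrix $M_j$ and shift $\bc_j=z(1-u)R_jO_j\bn$, and $\bw\cdot\bc_j\ge\bw\cdot\bc$.

The value of the functional at $(M,\bc)$ is thus at most its average over the channels $(M_j,\bc_j)$. So no linear functional separates the driven channel from the compact convex hull of the rotated free channels, and the driven channel lies in that hull.

\subsection{Necessity}

Suppose that free evolution is universal at some $t>0$ and that $\btau\ne0$. Let $T_0=e^{tL_0}$ be the free channel. Its rotated copies form a compact smooth manifold ${\cal O}$, on which the Frobenius norm is constant.

Let $T_\theta$ be the channel produced by the drive $\theta\bOm(s)$, and write it as an average of elements $T'\in{\cal O}$. Then
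\[
\big\langle\|T'-T_0\|^2\big\rangle=2\Tr[T_0^{\sf T}(T_0-T_\theta)] .
\]
The right side is smooth in $\theta$, nonnegative for both signs of $\theta$, and zero at $\theta=0$. It is therefore $O(\theta^2)$. The component of $T'-T_0$ normal to ${\cal O}$ at $T_0$ is $O(\|T'-T_0\|^2)$. Hence $dT_\theta/d\theta$ at $\theta=0$ is tangent to ${\cal O}$.

This holds for every $\bOm(s)$. So $e^{(t-s)L_0}Je^{sL_0}$ is tangent to ${\cal O}$ for every $s\in[0,t]$ and every rotation generator $J$. Explicitly, there are antisymmetric $3\times3$ matrices $J_1(s),J_2(s)$ with
\begin{align}
e^{-G(t-s)}Je^{-Gs}&=J_1e^{-Gt}+e^{-Gt}J_2,\label{tan1}\\
e^{-G(t-s)}J\bc(s)&=J_1\bc(t),\label{tan2}
\end{align}
where $\bc(s)=\int_0^se^{-Gs'}\btau\,ds'$.

Let $\gamma$ be an eigenvalue of $G$ whose eigenspace contains a nonzero component of $\btau$, and let $\mathbf f$ be the unit vector along that component. We have $\gamma>0$, because the Bloch vector stays bounded. Let $\gamma'\ne\gamma$ be another eigenvalue, if there is one. Take a unit eigenvector $\mathbf e$ for $\gamma'$, directed along the corresponding component of $\btau$ if that is nonzero. Put $J=\mathbf e\mathbf f^{\sf T}-\mathbf f\mathbf e^{\sf T}$ and $\delta=\gamma'-\gamma$.

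In an eigenbasis of $G$ containing $\mathbf e$ and $\mathbf f$, the $(i,j)$ and $(j,i)$ entries of (\ref{tan1}) determine $(J_1)_{ij}$ whenever $g_i\ne g_j$. Solving them gives
\[
J_1=\frac{\sinh\delta s}{\sinh\delta t}\,J+J_0,\qquad [J_0,G]=0 .
\]
The antisymmetry of $J_0$ and the choice of $\mathbf e$ give $\mathbf e\cdot J_0\bc(t)=0$. The $\mathbf e$ component of (\ref{tan2}) then says that
\[
e^{\gamma's}-e^{\delta s}=C\,(e^{\delta s}-e^{-\delta s}),\qquad 0\le s\le t,
\]
with a constant $C$. Since $\gamma'\ne\delta$, linear independence of exponentials requires $\gamma'=-\delta$, that is, $\gamma=2\gamma'$.

Thus an eigenvalue whose eigenspace contains a component of $\btau$ is twice every other eigenvalue. There can be only one such eigenvalue, and (\ref{class}) follows.

\medskip\noindent\textbf{Result 3.} \emph{If (\ref{class}) holds, free evolution is universal at all times. By (\ref{mix}), no drive then increases the quantum capacity or the maximal coherent information of any number of atoms. If (\ref{class}) fails, free evolution is universal at no positive time.}
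\medskip

For the usual Bloch equations, $G=\diag(1/T_2,1/T_2,1/T_1)$ and $\btau=(0,0,z/T_1)$, where $z$ is the equilibrium polarization. Condition (\ref{class}) then means $z=0$, $T_2=2T_1$, or $T_2=T_1$.

Mixtures and rotations also preserve the entanglement-breaking property. Under (\ref{class}), therefore, no time-dependent drive prolongs entanglement with a reference system, in agreement with the examples of Ref.~\cite{Gatto}.

\section{Coherent information in particular systems}
\label{sec:sys}

\subsection{TLA in a vacuum, thermal, or squeezed field}
\label{sec:rad}

Here the jump operators are linear combinations of $\hat\sigma_+$ and $\hat\sigma_-$. In suitable axes,
\[
G=\diag(g_1,g_2,g_1+g_2),\qquad \btau=(0,0,\tau),\qquad \tau^2\le4g_1g_2 .
\]
The eigenvalues of $W$ are $g_1$, $g_2$, and
\[
\tfrac12\Big[g_1+g_2\pm\sqrt{(g_1+g_2)^2-\tau^2}\Big].
\]
The last two enclose the first two, so $\mu=g_1$ and $\nu=g_2$.

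For free evolution, $e^{-2g_1t}$ and $e^{-2g_2t}$ are eigenvalues of $MM^{\sf T}-\bc\bc^{\sf T}$. Fact (iv) therefore gives $Q>0$ whenever (\ref{zero}) fails. The maximal lifetime is exactly the solution of
\begin{equation}
e^{-2g_1t_Q}+e^{-2g_2t_Q}=1,
\end{equation}
which is the lower bound in (\ref{golden}). For a thermal field, $g_1=g_2=1/(2T_1)$, and
\begin{equation}
t_Q=T_1\ln2
\end{equation}
at every temperature. For a squeezed field with $\tau\ne0$, free evolution is not universal, but it still has the longest lifetime.

In the vacuum, with decay rate $\gamma$, the free channel is ${\cal R}_{a,a}$ with $a=e^{-\gamma t/2}$. Hence the maximum of $Q$ over all drives is exactly $Q_{a,a}$ at every time.

This maximum is unchanged by inserted channels. To see it, put $p_\pm=ab\pm r$ in (\ref{Qab}). Both numbers are positive when $a^2+b^2>1$. The two arguments of $H$ are
\[
z_{\rm out}=\tfrac12[p_+(1+z)-p_-(1-z)],\qquad
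z_e=\tfrac12[p_+(1+z)+p_-(1-z)]\ge|z_{\rm out}| .
\]
The derivative of $H(z_{\rm out})-H(z_e)$ with respect to $p_\pm$ is a positive multiple of
\[
(1\pm z)(\operatorname{artanh}z_e\mp\operatorname{artanh}z_{\rm out})\ge0 .
\]
Both $p_\pm=\cos(\arccos b\mp\arccos a)$ increase as $b$ increases to $a$. For $b'\le a'\le a$ we thus have $Q_{a',b'}\le Q_{a',a'}\le Q_{a,a}$, where the second step is data processing. The capacity of a mixture of two-Kraus qubit channels is at most the average of their capacities \cite{WP,SSW}. Together with (\ref{insert}), this proves the claim.

\subsection{TLA with spontaneous decay and dephasing}
\label{sec:T12}

Take the Bloch equations at zero temperature, $z=1$, with any $T_2\le2T_1$. The eigenvalues of $W$ are $1/(2T_1)$ and $1/T_2$, each occurring twice. Hence $\mu=1/(2T_1)$ and $\nu=1/T_2$.

The matching lower bound is the known logarithmic-singularity argument for the free channel \cite{Siddhu}. Put $a^2=e^{-t/T_1}$ and $b=e^{-t/T_2}$, and take a diagonal input with excited population $\epsilon$. The output has the small eigenvalue $a^2\epsilon$. The joint state of output and reference has the small eigenvalues $(1-a^2)\epsilon$ and $(a^2-b^2)\epsilon+O(\epsilon^2)$. Therefore
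\[
I_c=(a^2+b^2-1)\,\epsilon\log_2(1/\epsilon)+O(\epsilon),
\]
which is positive for small $\epsilon$ whenever (\ref{zero}) fails.

The maximal lifetime over all drives and inserted channels is thus given exactly by
\begin{equation}
e^{-t_Q/T_1}+e^{-2t_Q/T_2}=1 .
\end{equation}
For $T_1=T_2$ we get $t_Q=T_1\ln\phi$ and $t_0=\tfrac12T_1\ln2$, which attains the upper bound in (\ref{golden}).

\subsection{Dephasing TLA in a resonant laser field}

The model of Ref.~\cite{GZ} has $G=\diag(\Gamma,\Gamma,0)$ and $\btau=0$. By Result 3, the largest capacity over all drives is the free value $1-H(e^{-\Gamma t})$. This proves the conclusion of Ref.~\cite{GZ} for arbitrary pulse shapes, detunings, and multi-atom inputs.

For a resonant field $\bOm=(\Omega(t),0,0)$, we can also find the lifetime of each individual drive. The first Bloch component decays as $e^{-\Gamma t}$. The other two are transformed by a $2\times2$ contraction $M'$ with determinant $e^{-\Gamma t}$. If $s_1\ge s_2$ are the singular values of $M'$, the channel is a rotated copy of $M=\diag(s_1,s_2,s_1s_2)$, $\bc=0$. This is an equal mixture of two rotated copies of ${\cal R}_{s_1,s_2}$ with opposite shifts. By facts (ii) and (iv), $Q>0$ if and only if $s_1^2+s_2^2>1$.

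For constant $\Omega$, put $\omega^2=\Omega^2-\Gamma^2/4$. Then
\[
M'=e^{-\Gamma t/2}\left[\cos\omega t+\frac{\sin\omega t}{\omega}
\begin{pmatrix}-\Gamma/2&-\Omega\\ \Omega&\Gamma/2\end{pmatrix}\right],
\]
and the sum of the squares of its entries gives
\begin{equation}
Q>0\quad\Longleftrightarrow\quad
e^{\Gamma t}<2+\Gamma^2\,\frac{\sin^2\omega t}{\omega^2}.
\end{equation}
For $\omega^2\le0$ the formula is continued analytically.

The lifetime is infinite without the field and finite for every $\Omega\ne0$. It is never below $(\ln2)/\Gamma$, and it equals this value exactly when $\omega=k\pi\Gamma/\ln2$ with $k=1,2,\ldots$. So the field always shortens the lifetime, but the dependence on its intensity is not monotonic.

\subsection{Information transfer along a chain of atoms}

The free-space link between two atoms in Ref.~\cite{GZ} is a rotated copy of ${\cal R}_{f,f}$, where $f^2$ is the probability of transferring the excitation. Consider a chain of independent links with amplitudes $f_1,\ldots,f_n$, and allow any qubit channel on each intermediate atom.

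The product rule used for (\ref{insert}) and the monotonicity shown in Sec.~\ref{sec:rad} give $Q\le Q_{a,a}$ with $a=f_1\cdots f_n$. Direct concatenation attains this value. In particular, the chain can carry quantum information at a positive rate if and only if $f_1^2\cdots f_n^2>1/2$.

\section{Conclusions}
\label{sec:con}

A driving field does not enter the decay rates of the Lorentz spectrum. Combined with the splitting rule, this bounds the quantum capacity of a TLA for all drives at once.

For unital relaxation and for thermal radiative decay, free evolution maximizes the coherent information at every time and for any number of atoms. Condition (\ref{class}) lists all processes for which free evolution can imitate every drive.

For radiative relaxation, including squeezed reservoirs, and for spontaneous decay with dephasing, the maximal lifetime of the capacity has been found exactly. For all other relaxation processes, the two smallest relaxation rates determine it within a factor $1.39$. An exact formula for all of them would include the threshold of the depolarizing channel, which remains unknown.

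These results concern control of each atom separately, with field-independent Markovian relaxation. They do not cover auxiliary quantum memories, interactions between atoms during storage, or measurement records kept for later use.

\end{document}
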